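# A short proof of the classification of invariant valuations on the quaternionic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig and Solanes described the orbits of $\mathrm{Sp}(2)\mathrm{Sp}(1)$ on the real Grassmannians of $\mathbb H^2$ and found a basis of the continuous translation-invariant valuations invariant under this group. We give short proofs of both theorems. The normal form of a subspace comes from diagonalizing one real symmetric matrix. The Klain functions of the basis are spherical averages of squared norms of exterior forms, which yields the valuations directly. Completeness follows from one linear equation on highest weights. The dimensions of the spaces of invariant valuations, an input to the original proof, come out as a consequence.

## 1. Introduction

### The theorems

Let $V=\mathbb H^2$, with hermitian form $K(v,w)=\bar v_1w_1+\bar v_2w_2$ and Euclidean product $\operatorname{Re}K$. The group $G=\mathrm{Sp}(2)\mathrm{Sp}(1)\subset \mathrm{SO}(8)$ consists of the maps $v\mapsto gv\bar\xi$ with $g\in \mathrm{Sp}(2)$ and $\xi$ a unit quaternion. Let $\mathrm{Gr}_k$ be the Grassmannian of real $k$-planes in $V$, and put $(e_1,e_2,e_3,e_4)=(1,\mathbf i,\mathbf j,\mathbf k)$.

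For $k\le4$, consider real symmetric $k\times k$ matrices $\lambda=(\lambda_{pq})$ with unit diagonal and entries in $[-1,1]$. Put $M_\lambda=(\lambda_{pq}\bar e_pe_q)$. This is the upper left $k\times k$ block of

$$
\begin{pmatrix}
1&\lambda_{12}\mathbf i&\lambda_{13}\mathbf j&\lambda_{14}\mathbf k\\
-\lambda_{12}\mathbf i&1&-\lambda_{23}\mathbf k&\lambda_{24}\mathbf j\\
-\lambda_{13}\mathbf j&\lambda_{23}\mathbf k&1&-\lambda_{34}\mathbf i\\
-\lambda_{14}\mathbf k&-\lambda_{24}\mathbf j&\lambda_{34}\mathbf i&1
\end{pmatrix}.
$$

Its Moore rank is its rank over $\mathbb H$. Let $X_k$ be the space of all such $\lambda$ with $\operatorname{rank}M_\lambda\le2$, modulo permutations of the indices and sign changes $\lambda_{pq}\mapsto\epsilon_p\epsilon_q\lambda_{pq}$, $\epsilon\in\{\pm1\}^k$.

For $\theta\in\mathbb R^k$ put

$$
u_p=(\cos\theta_p,\sin\theta_p)e_p,\qquad E_\theta=\operatorname{span}_{\mathbb R}(u_1,\dots,u_k),\qquad \lambda(\theta)_{pq}=\cos(\theta_p-\theta_q).
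$$

Then $K(u_p,u_q)=(M_{\lambda(\theta)})_{pq}$. In particular the $u_p$ are orthonormal.

**Theorem 1** (Bernig–Solanes [5]). *Let $2\le k\le4$. Every $G$-orbit in $\mathrm{Gr}_k$ contains a plane $E_\theta$. The rule $G\cdot E_\theta\mapsto[\lambda(\theta)]$ defines a homeomorphism $\mathrm{Gr}_k/G\cong X_k$, and this space has dimension $k-1$. The orbit corresponding to $[\lambda]$ contains a plane with a basis satisfying $K(u_p,u_q)=(M_\lambda)_{pq}$.*

Let $\mathrm{Val}_k$ be the space of continuous, translation-invariant, $k$-homogeneous scalar valuations on convex bodies in $V$. Let $\mathrm{Val}_k^+$ and $\mathrm{Val}_k^G$ be the subspaces of even and of $G$-invariant valuations. Since $-\mathrm{Id}\in G$, we have $\mathrm{Val}_k^G\subset\mathrm{Val}_k^+$. The restriction of $\phi\in\mathrm{Val}_k^+$ to $E\in\mathrm{Gr}_k$ is a multiple $\mathrm{Kl}_\phi(E)$ of the volume of $E$. This defines the *Klain function* $\mathrm{Kl}_\phi$.

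With indices in $\{1,2,3,4\}$, put $m_p=\prod_{q\ne p}\lambda_{pq}$ and

$$
P_0=1,\qquad P_1=\sum_{p<q}\lambda_{pq}^2,\qquad
P_2=\lambda_{12}^2\lambda_{34}^2+\lambda_{13}^2\lambda_{24}^2+\lambda_{14}^2\lambda_{23}^2,
$$

$$
P_3=\sum_p\ \sum_{\substack{q<r\\ q,r\ne p}}\lambda_{pq}^2\lambda_{pr}^2,\qquad
P_4=3\sum_pm_p^2+2\sum_{p<q}m_pm_q .
$$

By Theorem 1 these are functions on $\mathrm{Gr}_k$, where we set $\lambda_{pq}=0$ if an index exceeds $k$. The functions $f_{k,0},f_{k,1},\dots$ of [5] are the following.

| $k$ | $f_{k,0},f_{k,1},\dots$ |
|---|---|
| $0,1$ | $P_0$ |
| $2$ | $P_0,P_1$ |
| $3$ | $P_0,P_1,P_3$ |
| $4$ | $P_0,P_1,P_2,P_3,P_4$ |

For $k\ge5$ put $f_{k,i}(E)=f_{8-k,i}(E^\perp)$.

**Theorem 2** (Bernig–Solanes [5]). *For $0\le k\le8$, each $f_{k,i}$ is the Klain function of a unique valuation in $\mathrm{Val}_k^G$, and these valuations form a basis of $\mathrm{Val}_k^G$. In particular, the dimensions of these spaces are $1,1,2,3,5,3,2,1,1$.*

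### Previous work

Alesker [1] constructed quaternionic examples of invariant valuations, and Bernig [3] computed the dimensions. The only proof of Theorems 1 and 2 that I know of is the original one in [5].

There, Theorem 1 is proved through several case distinctions on eigenvalue multiplicities. Theorem 2 is then proved in four steps:

1. Compute the volumes of the orbits and the radial part of the Laplacian of $\mathrm{Gr}_k$.
2. Apply this operator to each $f_{k,i}$ and find the eigenfunctions.
3. Identify their $\mathrm{SO}(8)$-types, using a character computation, and obtain valuations from [2] or from the multipliers of the cosine transform [10].
4. Compare with the dimensions from [3].

The sequel [6] starts from this classification. It represents the valuations by differential forms, whose Klain functions it finds using Rumin differentials and multipliers of Radon transforms.

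### What is new

The statements are those of [5]. The contribution is the proof, which has three ingredients.

- A single first-variation argument gives the normal form $E_\theta$ for all $k\le4$, with no genericity assumption (§2).
- Four integral identities express $P_1,\dots,P_4$ in a form that is directly a Klain function (§4). Existence therefore needs no harmonic analysis.
- A pairing of the roots of $\mathfrak{so}(8)$ gives the sharp upper bound on the dimensions (§5).

None of the computations in steps 1–3 is needed, nor is the dimension formula of [3]. A reader who accepts that formula, as [5] does, can omit §5. We do not derive the Laplace eigenfunctions and Crofton measures that [5] obtains along the way.

### Results used

Besides textbook linear algebra and Lie theory, we use three general facts about valuations. They hold in Euclidean spaces of any dimension and do not involve quaternions. We state them for $V\cong\mathbb R^8$, writing $S(E)$ for the unit sphere of a subspace $E$.

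**(A)** (Klain [9].) The map $\phi\mapsto\mathrm{Kl}_\phi$ is injective on $\mathrm{Val}_k^+$.

**(B)** (See [12] and [2, §2].) The normal cycle $N(C)\subset V\times S(V)$ of a convex body $C$ consists of the pairs $(x,v)$ with $v$ an outer unit normal to $C$ at $x$. It has a natural orientation, compatible with rotations. If $\Omega$ is a smooth translation-invariant form of bidegree $(d,7-d)$ on $V\times S(V)$, then $C\mapsto\int_{N(C)}\Omega$ belongs to $\mathrm{Val}_d$.

**(C)** (Alesker–Bernig–Schuster [2, Theorem 1].) With complex scalars, $\mathrm{Val}_k$ is a multiplicity-free Banach representation of $\mathrm{SO}(8)$. The highest weights $\mu_1\ge\mu_2\ge\mu_3\ge|\mu_4|$ occurring in it satisfy

$$
\mu_2\le2,\qquad |\mu_j|\ne1\ \text{ for all }j,\qquad \mu_j=0\ \text{ for }j>\min(k,8-k).
$$

Fact (C) is also used in [5]. Here it enters only in §5.

## 2. The normal form

Write $L_\xi$ and $R_\xi$ for left and right multiplication by $\xi$ on $\mathbb H$. Recall that $\mathfrak{so}(4)$ is spanned by the $L_\xi$ and $R_\xi$ with $\xi$ imaginary, and that every $T\in\mathrm{SO}(4)$ equals $L_\xi R_\eta$ for some unit quaternions $\xi,\eta$. Hence $G$ contains all maps $(x,y)\mapsto(Tx,Ty)$. We call this subgroup $\mathrm{SO}(4)$. The group $G$ also contains the real matrices $\mathrm O(2)\subset\mathrm{Sp}(2)$.

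**Proposition 3.** *For $1\le k\le4$, every $G$-orbit in $\mathrm{Gr}_k$ contains a plane $E_\theta$.*

*Proof.* Let $\mathrm{pr}(x,y)=x$, and let $\delta(E)\ge0$ be the factor by which $\mathrm{pr}|_E$ multiplies $k$-dimensional volume.

The smooth map $S(E)\to\mathbb HP^1$, $v\mapsto v\mathbb H$, is not onto, because $k-1<4$. So some quaternionic line meets $E$ only in $0$. Since $\mathrm{Sp}(2)$ can move this line to $\ker\mathrm{pr}$, the function $\delta$ is positive somewhere on every orbit.

Choose $E$ maximizing $\delta$ on the given orbit. Then $\mathrm{pr}|_E$ is injective, so

$$
E=\{(x,Ax):x\in U\},\qquad U=\mathrm{pr}(E),
$$

for a real linear map $A:\mathbb H\to\mathbb H$ that vanishes on $U^\perp$. For $\xi\in\mathbb H$ let

$$
g_t=\exp t\begin{pmatrix}0&\xi\\-\bar\xi&0\end{pmatrix}\in\mathrm{Sp}(2).
$$

We have $\mathrm{pr}\,g_t(x,Ax)=x+tL_\xi Ax+O(t^2)$, and hence

$$
\delta(g_tE)=\delta(E)\bigl(1+t\operatorname{tr}(L_\xi A)+O(t^2)\bigr).
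$$

Maximality gives

$$
\operatorname{tr}(L_\xi A)=0\qquad\text{for all }\xi\in\mathbb H. \tag{1}
$$

The three real linear equations $\operatorname{tr}(R_\xi L_\eta A)=0$, $\xi=\mathbf i,\mathbf j,\mathbf k$, have a unit solution $\eta\in\mathbb H$. Apply $\operatorname{diag}(1,\eta)\in\mathrm{Sp}(2)$ to $E$. This replaces $A$ by $L_\eta A$, and it preserves (1) because $L_\xi L_\eta=L_{\xi\eta}$. Now $\operatorname{tr}(XA)=0$ for every $X\in\mathfrak{so}(4)$, so $A$ is symmetric.

Since $A$ vanishes on $U^\perp$, it preserves $U$. Take a positively oriented orthonormal eigenbasis of $A$ whose first $k$ vectors span $U$, and move it to $e_1,\dots,e_4$ by an element of $\mathrm{SO}(4)$. Writing the eigenvalues as $\tan\theta_p$, we obtain $E_\theta$. ∎

## 3. Proof of Theorem 1

Define real $2$-forms $\omega_1,\omega_2,\omega_3$ on $V$ by

$$
K=\operatorname{Re}K+\omega_1\mathbf i+\omega_2\mathbf j+\omega_3\mathbf k .
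$$

Since $K(gv\bar\xi,gw\bar\xi)=\xi K(v,w)\bar\xi$, each element of $G$ transforms the triple $(\omega_1,\omega_2,\omega_3)$ by a matrix in $\mathrm{SO}(3)$.

On $E_\theta$, let $u^p$ be the basis dual to $u_p$, with $u^p=0$ for $p>k$. Write $u^{pq}=u^p\wedge u^q$, and similarly for more indices. Reading off the entries of $M_\lambda$, with $\lambda=\lambda(\theta)$, we find that on $E_\theta$

$$
\omega_1=\lambda_{12}u^{12}-\lambda_{34}u^{34},\quad
\omega_2=\lambda_{13}u^{13}+\lambda_{24}u^{24},\quad
\omega_3=\lambda_{14}u^{14}-\lambda_{23}u^{23}. \tag{2}
$$

Consequently

$$
(\omega_a\wedge\omega_b)_{a,b}=-2\operatorname{diag}(\lambda_{12}\lambda_{34},\ \lambda_{13}\lambda_{24},\ \lambda_{14}\lambda_{23})\,u^{1234}. \tag{3}
$$

**Step 1: the matrices defining $X_k$ are exactly the $\lambda(\theta)$.** We have $M_\lambda=D^*\lambda D$ with $D=\operatorname{diag}(e_1,\dots,e_k)$, so $M_\lambda$ and $\lambda$ have the same rank. Suppose this rank is at most $2$. Then $\lambda$ has two eigenvalues with sum $k$, and the others vanish. Each eigenvalue is at most $k$, since $|\lambda_{pq}|\le1$, so none is negative. Thus $\lambda$ is the Gram matrix of $k$ unit vectors in $\mathbb R^2$, that is, $\lambda=\lambda(\theta)$. The converse is clear.

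A Gram matrix determines these vectors up to $\mathrm O(2)$. Hence $[\lambda(\theta)]=[\lambda(\theta')]$ if and only if $\theta$ and $\theta'$ are related by a sequence of the following *moves*:

- replace $\theta$ by $\pm\theta+(c,\dots,c)$;
- add $\pm\pi$ to one angle;
- permute the angles.

**Step 2: the moves preserve the orbit of $E_\theta$.** The first move is realized by $\mathrm O(2)$. The second does not change the plane. The third is realized by a signed permutation matrix in $\mathrm{SO}(4)$.

**Step 3: the orbit of $E_\theta$ determines $[\lambda(\theta)]$.**

Let $k\le3$. The spectrum of the Gram matrix of $\omega_1|_E,\omega_2|_E,\omega_3|_E$ depends only on the orbit of $E$. By (2) it is $\{\lambda_{12}^2,\lambda_{13}^2,\lambda_{23}^2\}$. This settles $k=2$. For $k=3$, the equation $\det\lambda=0$ reads

$$
2\lambda_{12}\lambda_{13}\lambda_{23}=\lambda_{12}^2+\lambda_{13}^2+\lambda_{23}^2-1 .
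$$

So the orbit also determines the product of the three entries. It therefore determines them up to order and an even number of sign changes, which is the equivalence defining $X_3$.

Let $k=4$, and put

$$
\alpha_1=\theta_1+\theta_2-\theta_3-\theta_4,\quad
\alpha_2=\theta_1-\theta_2+\theta_3-\theta_4,\quad
\alpha_3=\theta_1-\theta_2-\theta_3+\theta_4 .
$$

By (3), the orbit determines the three numbers

$$
\begin{aligned}
2\lambda_{12}\lambda_{34}&=\cos\alpha_2+\cos\alpha_3,\\
2\lambda_{13}\lambda_{24}&=\cos\alpha_1+\cos\alpha_3,\\
2\lambda_{14}\lambda_{23}&=\cos\alpha_1+\cos\alpha_2
\end{aligned}
$$

up to order and a common sign, the sign coming from the orientation of the plane. So it determines the $\cos\alpha_a$ up to order and a common sign. The moves account for all the remaining freedom:

- Permuting $\theta_2,\theta_3,\theta_4$ permutes the $\alpha_a$ arbitrarily.
- Adding $\pi$ to $\theta_1$ negates all three cosines.
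- Replacing $\theta$ by $-(\theta_2,\theta_1,\theta_4,\theta_3)$ negates $\alpha_1$ and fixes $\alpha_2,\alpha_3$.
- Adding $\pi$ to both $\theta_1$ and $\theta_2$ adds $2\pi$ to $\alpha_1$ and fixes $\alpha_2,\alpha_3$.

Thus if $E_\theta$ and $E_{\theta'}$ lie in one orbit, we can arrange by moves that $\alpha=\alpha'$. Then $\theta-\theta'=(c,c,c,c)$, which is again a move.

**Conclusion.** The maps $\theta\mapsto G\cdot E_\theta$ and $\theta\mapsto[\lambda(\theta)]$ are continuous surjections from the torus $(\mathbb R/2\pi\mathbb Z)^k$ onto the Hausdorff spaces $\mathrm{Gr}_k/G$ and $X_k$. They have the same fibres, so they induce a homeomorphism. Dividing the torus by the common shifts leaves a $(k-1)$-torus, on which the moves generate a finite group. Hence the dimension is $k-1$. The last assertion of the theorem follows from Step 1, using the basis $u_p$ of $E_\theta$. ∎

## 4. Construction of the valuations

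For $E\in\mathrm{Gr}_k$, let $\vec E\in\Lambda^kV$ be the wedge product of an orthonormal basis of $E$. It is defined up to sign. Let $\sigma$ denote the invariant probability measure on a sphere.

The next lemma is a variable-coefficient version of the known fact that quadratic forms in $\vec E$ are Klain functions. Compare the constant coefficient valuations of Bernig–Fu [4] and Wannerer [11].

**Lemma 4.** *Let $2\le k\le6$. Let $Q_v$ be a quadratic form on $\Lambda^kV$ depending smoothly on $v\in V$, and put*

$$
f(E)=\int_{S(E)}Q_v(\vec E)\,d\sigma(v),\qquad E\in\mathrm{Gr}_k .
$$

*(a) There is $\phi\in\mathrm{Val}_{8-k}^+$ with $\mathrm{Kl}_\phi(E^\perp)=f(E)$ for all $E$.*

*(b) If $Q_v$ is a homogeneous quadratic polynomial in $v$, there is also $\psi\in\mathrm{Val}_k^+$ with $\mathrm{Kl}_\psi=f$.*

*Proof.* (a) In orthonormal coordinates write $Q_v(\vec E)=\sum_{I,J}c_{IJ}(v)\vec E_I\vec E_J$, where $I,J$ are multi-indices of length $k$. On $V\times S(V)$, with coordinates $(x,v)$, consider

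$$
\Omega=\sum_{I,J}c_{IJ}(v)\,(*dx^I)\wedge\iota_v(dv^J).
$$

Here $*$ is the Hodge star of $V$, and $\iota_v$ is contraction with $\sum v_i\,\partial/\partial v_i$. The form $\Omega$ has bidegree $(8-k,k-1)$, so by (B) it defines an element of $\mathrm{Val}_{8-k}$.

Let $C$ be a unit cube in $E^\perp$ centred at $0$. Its normal cycle is a union of products of faces with pieces of spheres. By bidegree, only $C\times S(E)$ contributes to the integral of $\Omega$. Orient $E$ by $\vec E$ and $E^\perp$ by $*\vec E$. Then $*dx^I$ restricts to $\vec E_I$ times the volume form of $E^\perp$, and $\iota_v(dv^J)$ restricts to $\vec E_J$ times the volume form of $S(E)$. Therefore

$$
\int_{N(C)}\Omega=\pm\operatorname{vol}(S^{k-1})\,f(E).
$$

The sign does not depend on $E$, since $\mathrm{SO}(8)$ is transitive on oriented $k$-planes. Divide the valuation by this constant and take its even part.

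(b) Let $T(\vec E)$ be the trace of the quadratic form $v\mapsto Q_v(\vec E)$ on $V$. It is the sum of the traces on $E$ and on $E^\perp$. The trace on a subspace is its dimension times the mean over its unit sphere. Hence

$$
f(E)=\frac1k\int_{S(E^\perp)}\bigl(T-(8-k)Q_v\bigr)(\vec E)\,d\sigma(v).
$$

The integrand is a quadratic form in $*\vec E$, which represents $E^\perp$. So (a) applies with $8-k$ in place of $k$. ∎

For an exterior form $\beta$ on $V$, let $|\beta|_E$ be the norm of its restriction to $E$. This is also the norm of the contraction of $\vec E$ with $\beta$. Thus $|\beta|_E^2$ is a quadratic form in $\vec E$, and Lemma 4 applies to each of the following expressions.

**Lemma 5.** *For $E\in\mathrm{Gr}_k$, $2\le k\le4$, we have*

$$
\sum_a|\omega_a|_E^2=P_1,\qquad \sum_{a,b}|\omega_a\wedge\omega_b|_E^2=4P_2, \tag{4}
$$

$$
\int_{S(E)}\sum_{a,b}|\omega_a\wedge\iota_v\omega_b|_E^2\,d\sigma(v)=P_2+\frac2kP_3, \tag{5}
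$$

*and, for $k=4$,*

$$
\int_{S(E)}|\iota_v\omega_1\wedge\iota_v\omega_2\wedge\iota_v\omega_3|_E^2\,d\sigma(v)=\frac1{24}P_4. \tag{6}
$$

*Proof.* The left sides are $G$-invariant, because $G$ acts on $(\omega_1,\omega_2,\omega_3)$ through $\mathrm{SO}(3)$. So we may take $E=E_\theta$. Then (4) is immediate from (2) and (3).

The integrand in (5) is quadratic in $v$, so its mean is the average of its values at $u_1,\dots,u_k$. Fix $p\le k$. By (2), the three forms $\omega_a$ can be labelled by the indices $q\ne p$ as

$$
\omega^{(q)}=\pm\lambda_{pq}u^{pq}\pm\lambda_{rs}u^{rs},\qquad\{p,q,r,s\}=\{1,2,3,4\}.
$$

Then $\iota_{u_p}\omega^{(q)}=\pm\lambda_{pq}u^q$, and so

$$
\omega^{(q)}\wedge\iota_{u_p}\omega^{(q)}=\pm\lambda_{pq}\lambda_{rs}u^{qrs},\qquad
\omega^{(r)}\wedge\iota_{u_p}\omega^{(q)}=\pm\lambda_{pq}\lambda_{pr}u^{pqr}.
$$

The squared norms of the three terms of the first kind add up to $P_2$. Those of the six terms of the second kind add up to twice the $p$-th summand of $P_3$. Averaging over $p$ gives (5).

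For (6), let $v=\sum v_pu_p$ be a unit vector. The $3$-form $\iota_v\omega_1\wedge\iota_v\omega_2\wedge\iota_v\omega_3$ on $E$ is annihilated by $\iota_v$. So it equals $c(v)\,\iota_vu^{1234}$ for a continuous function $c$, and its squared norm is $c(v)^2$. Evaluating on $(u_2,u_3,u_4)$ and using (2), we get

$$
v_1c(v)=\det\begin{pmatrix}
\lambda_{12}v_1&\lambda_{34}v_4&-\lambda_{34}v_3\\
-\lambda_{24}v_4&\lambda_{13}v_1&\lambda_{24}v_2\\
\lambda_{23}v_3&-\lambda_{23}v_2&\lambda_{14}v_1
\end{pmatrix}
=v_1\sum_pm_pv_p^2 .
$$

Hence $c(v)=\sum m_pv_p^2$. On $S^3$ the mean of $v_p^4$ is $3/24$, and the mean of $v_p^2v_q^2$ is $1/24$ for $p\ne q$. This gives (6). ∎

**Proposition 6.** *Each $f_{k,i}$ is the Klain function of a unique element of $\mathrm{Val}_k^G$. For each $k$ these valuations are linearly independent.*

*Proof.* In every degree, $P_0$ is the Klain function of the intrinsic volume. For the other functions, combine Lemmas 4 and 5, noting that $P_2=0$ on $\mathrm{Gr}_3$.

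- In degrees $5$ and $6$, use Lemma 4(a).
- In degree $4$, use Lemma 4(a) and the fact that $E$ and $E^\perp$ lie in the same orbit. Indeed, $E_\theta^\perp$ is obtained by adding $\pi/2$ to all four angles.
- In degrees $2$ and $3$, use Lemma 4(b). It applies to $|v|^2\sum_a|\omega_a|_E^2$ and to the integrand of (5).

This gives even valuations with the required Klain functions. By (A) they are unique, and they are $G$-invariant because their Klain functions are.

For independence it suffices to consider $2\le k\le4$. Take $\theta=(0,\dots,0,t)$ and put $s=\cos^2t$. The functions $f_{k,i}$ become

$$
\begin{array}{ll}
k=2:&1,\quad s;\\
k=3:&1,\quad 1+2s,\quad 2s+s^2;\\
k=4:&1,\quad 3+3s,\quad 3s,\quad 3+6s+3s^2,\quad 15s+6s^2+3s^3 .
\end{array}
$$

Comparing degrees in $s$, the only possible relation, up to a factor, is $P_1-P_2-3P_0=0$ for $k=4$. It fails at $\theta=(0,0,\frac\pi2,\frac\pi2)$, where $P_1=2$ and $P_2=1$. ∎

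## 5. Completeness

Let $\Gamma_\mu$ be the irreducible representation of $\mathrm{SO}(8)$ with highest weight $\mu$. The sign of $\mu_4$ depends on a convention, which is fixed in the proof below. The conditions in (C) do not depend on it.

The proof of the next lemma is the classical argument for the easy half of the Cartan–Helgason theorem [7, Ch. V, §4]. It is suggested by the known fact that triality carries the Lie algebra $\mathfrak g$ of $G$ to $\mathfrak{so}(5)\oplus\mathfrak{so}(3)$. We use neither of these results.

**Lemma 7.** *We have $\dim\Gamma_\mu^G\le1$, and $\Gamma_\mu^G=0$ unless $\mu_1+\mu_4=\mu_2+\mu_3$.*

*Proof.* Write $V=\mathbb R^2\otimes\mathbb H$. Take the maximal torus of $\mathrm{SO}(8)$ that rotates the four planes $\mathbb R^2\otimes e_p$. Put $z=(1,-\sqrt{-1})^T\in\mathbb C^2$ and $z_p=z\otimes e_p$. The vectors $z_p$ and $\bar z_p$ in $V_{\mathbb C}$ are weight vectors. Call their weights $\varepsilon_p$ and $-\varepsilon_p$.

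Identify $x\wedge y$ with the skew matrix $yx^T-xy^T$. The roots of $\mathfrak{so}(8,\mathbb C)$ are $\pm\varepsilon_p\pm\varepsilon_q$ with $p\ne q$, and the root vectors are $z_p\wedge z_q$, $z_p\wedge\bar z_q$ and $\bar z_p\wedge\bar z_q$.

The Lie algebra $\mathfrak g$ contains $I\otimes\mathfrak{so}(4)$. It also contains $B\otimes L_\xi$ for $B$ real symmetric and $\xi$ imaginary, since the quaternionic matrix $B\xi$ is skew-hermitian. Moreover

$$
L_{\mathbf i}=e_1\wedge e_2+e_3\wedge e_4,\quad
L_{\mathbf j}=e_1\wedge e_3-e_2\wedge e_4,\quad
L_{\mathbf k}=e_1\wedge e_4+e_2\wedge e_3 .
$$

Hence $\mathfrak g_{\mathbb C}$ contains the six elements

$$
2I\otimes(e_p\wedge e_q)=z_p\wedge\bar z_q+\bar z_p\wedge z_q\qquad(p<q).
$$

It also contains the three elements $zz^T\otimes L_\xi$ with $\xi=\mathbf i,\mathbf j,\mathbf k$, namely

$$
z_1\wedge z_2+z_3\wedge z_4,\qquad z_1\wedge z_3-z_2\wedge z_4,\qquad z_1\wedge z_4+z_2\wedge z_3,
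$$

and their three complex conjugates. These twelve elements split the $24$ roots into twelve pairs. The sum of each pair is $0$ or $\pm(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)$.

Call a root positive if its scalar product with $h=(4,-3,-2,1)$ is positive. This is the standard positive system for the ordered basis $(\varepsilon_1,-\varepsilon_2,-\varepsilon_3,\varepsilon_4)$, and we write highest weights in this basis. The coordinates of $h$ add up to zero, so each pair consists of one positive and one negative root. Thus every negative root vector is congruent modulo $\mathfrak g_{\mathbb C}$ to a positive one. If $\mathfrak b$ is the corresponding Borel subalgebra, this means

$$
\mathfrak{so}(8,\mathbb C)=\mathfrak g_{\mathbb C}+\mathfrak b .
$$

Let $w$ be a highest weight vector of $\Gamma_\mu$. The Poincaré–Birkhoff–Witt theorem now gives

$$
\Gamma_\mu=U(\mathfrak g_{\mathbb C})U(\mathfrak b)w=U(\mathfrak g_{\mathbb C})w .
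$$

Fix an invariant hermitian product on $\Gamma_\mu$. A $G$-fixed vector orthogonal to $w$ is orthogonal to $U(\mathfrak g_{\mathbb C})w$, so it is zero. Hence $y\mapsto\langle y,w\rangle$ is injective on $\Gamma_\mu^G$, and $\dim\Gamma_\mu^G\le1$.

Finally, the circle $\mathrm{SO}(2)\subset G$ rotates all four planes by the same angle $t$. It multiplies $w$ by $\exp\bigl(\sqrt{-1}\,t(\mu_1-\mu_2-\mu_3+\mu_4)\bigr)$. Unless this character is trivial, $w$ is orthogonal to every $G$-fixed vector, and then $\Gamma_\mu^G=0$. ∎

**Proof of Theorem 2.** It remains to bound $\dim\mathrm{Val}_k^G$ from above, and for this we may use complex scalars. By the Peter–Weyl theorem, the isotypic projections of $\mathrm{Val}_k$ separate points. They commute with $G$, so $\mathrm{Val}_k^G$ embeds in the product of the spaces $\Gamma_\mu^G$, with one factor for each $\mu$ allowed by (C).

For such a weight, $\mu_2,\mu_3,|\mu_4|\in\{0,2\}$. By Lemma 7 it can contribute only if $\mu_1=\mu_2+\mu_3-\mu_4$. This leaves

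$$
(0,0,0,0),\quad(2,2,0,0),\quad(4,2,2,0),\quad(2,2,2,2),\quad(6,2,2,-2),
$$

each contributing at most one dimension. Since $\mu_j=0$ for $j>\min(k,8-k)$, we obtain

$$
\dim\mathrm{Val}_k^G\le1,\ 1,\ 2,\ 3,\ 5\qquad\text{for}\qquad\min(k,8-k)=0,\ 1,\ 2,\ 3,\ 4 .
$$

Proposition 6 provides exactly this many linearly independent valuations, with Klain functions $f_{k,i}$. They therefore form a basis. ∎
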